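\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\vy}{\boldsymbol{y}}
\newcommand{\vw}{\boldsymbol{w}}
\newcommand{\vX}{\boldsymbol{X}}
\newcommand{\vY}{\boldsymbol{Y}}
\newcommand{\sS}{{\sf S}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\ev}[1]{\langle #1\rangle}

\title{Sequence Reconstruction Problem for Deletion Channels:\\ An Exact Solution for Long Codewords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A codeword of a binary $(\ell-1)$-deletion-correcting code of length $n$ is read repeatedly through a channel that deletes $t$ bits. Levenshtein asked for the number $N(n,\ell,t)+1$ of distinct reads that guarantees its recovery. Exact answers were available for $\ell\le2$, for $t=\ell$ and for $(\ell,t)=(3,4)$; in general only the leading term was known. We determine $N(n,\ell,t)$ exactly for all $\ell$ and all $t$, provided that $n\ge40\ell^2$. The number of deletions may grow with $n$, and a single explicit pair of words is extremal for every $t$. As a consequence, we prove the conjecture of Pham, Goyal and Kiah that $N(n,\ell,t)=N(n-1,\ell,t)+N(n-2,\ell,t-1)$ for large $n$.
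\end{abstract}

\section{Introduction}

In Levenshtein's {\em sequence reconstruction problem} \cite{Lev01,Lev01b}, a receiver holds several distinct noisy copies of one codeword, and we ask how many copies are needed to identify it. The question is natural for DNA-based storage and racetrack memories, where an additional read is cheap. Its answer is one more than the largest intersection of two error balls centered at codewords.

For a channel that makes $t$ deletions and a binary code that corrects $\ell-1$ of them, this largest intersection is denoted by $N(n,\ell,t)$. Levenshtein computed it for $\ell=1$, and Gabrys and Yaakobi \cite{GY} for $\ell=2$. Pham, Goyal and Kiah \cite{PGK} found its leading term for all fixed $\ell$ and $t$, settled the case $t=\ell$, and conjectured a recursion for the exact value. The closest further results are the following.
\begin{itemize}
\item Wang, Fang, Li and Fu \cite{WFLF} proved that $N(n,3,4)=20n-166$ for $n\ge13$, and gave a lower bound on $N(n,3,t)$.
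\item Sun and Ge \cite{SG} proved the upper bound $\binom{2\ell}{\ell}\binom{n-\ell}{t-\ell}$ over every alphabet. For $t=\ell$, see also Alon {\em et al.} \cite{Alon}.
\item Wang, Li and Fu \cite{WLF} solved the case $\ell=2$ over larger alphabets for large $n$, and Sala {\em et al.} \cite{Sala} solved the corresponding problem for insertions.
\end{itemize}

In this paper we find $N(n,\ell,t)$ for every $\ell$ and $t$ once $n\ge40\ell^2$ (Theorem~\ref{thm:main}). Thus, for each $\ell$, only finitely many values remain undetermined.

We comment briefly on the method. As in \cite{Lev01b,GY,Elzinga}, we sort common subsequences by their first bit, and as in \cite{PGK,SG} we let the two words have different lengths. The new ingredient is an induction hypothesis that also records how many equal adjacent bits each word contains. It is expressed through two-variable generating functions, and the extremal pair meets it with equality. That pair is built from the pattern $01100110\cdots$, which already occurs in the constructions of \cite{PGK,WFLF}. The difference is that we divide the pattern equally between the two words, and we prove that the equal division is best.

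\section{Preliminaries}

All words are binary. Let $\Delta_m(\vx,\vy)$ be the number of distinct common subsequences of $\vx$ and $\vy$ of length $m$. If the longest common subsequences have length $L$, put $K(\vx,\vy)\triangleq|\vx|+|\vy|-2L$. This is the least number of insertions and deletions that turn one word into the other. For words of equal length, the Levenshtein distance is $d_L=K/2$. For $0\le t\le n$ we study
\[
N(n,\ell,t)\triangleq\max\{\Delta_{n-t}(\vx,\vy):\ |\vx|=|\vy|=n,\ d_L(\vx,\vy)\ge\ell\}.
\]
A word of length $n$ has at most
\begin{equation}\label{eq:D}
D(n,t)\triangleq\sum_{i=0}^t\binom{n-t}{i}
\end{equation}
subsequences of length $n-t$, with equality for alternating words \cite{Calabi,HR}. We set $D(n,t)=0$ for $t<0$. This is the only earlier result that our proofs use. For comparison, we recall the following.

\begin{theorem}[Levenshtein \cite{Lev01,Lev01b}; Gabrys and Yaakobi \cite{GY}]\label{thm:old}
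For $\ell\le t<n/2$ and $n\ge8$, we have $N(n,1,t)=2D(n-2,t-1)$ and
\[
N(n,2,t)=2D(n-4,t-2)+2D(n-5,t-2)+2D(n-7,t-2)+D(n-6,t-3)+D(n-7,t-3).
\]
\end{theorem}

\begin{theorem}[Pham, Goyal and Kiah \cite{PGK}]
For fixed $\ell\le t$, we have $N(n,\ell,t)=\binom{2\ell}{\ell}n^{t-\ell}/(t-\ell)!-O(n^{t-\ell-1})$.
\end{theorem}

\subsection{Our Contributions}

Let $u,v$ be indeterminates, and put
\[
z=uv,\qquad p=\frac1{1+z},\qquad q=\frac z{1+z}=1-p .
\]
For a function $P$ of $u$ and $v$, write $\bar P$ for the result of exchanging $u$ and $v$. Define $A_j=u^j$ for $j\le0$, and
\begin{equation}\label{eq:A}
A_{j+1}=(pu+p^2v)A_j+q^2A_{j-1}\quad(j\ge0),\qquad B_j=\bar A_j .
\end{equation}
In particular, $A_1=B_1=E\triangleq p(u+v)$. Finally, let
\[
\ev{P}_{m,a,b}\triangleq[u^av^b]\,\frac{(1+uv)^mP}{(1-u)(1-v)} .
\]
When $(1+uv)^mP$ is a Laurent polynomial, this is the sum of its coefficients at the monomials $u^\alpha v^\beta$ with $\alpha\le a$ and $\beta\le b$.

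Let $\vX$ be the word that starts with $0$ and has run lengths
\[
1,\ \underbrace{2,\ldots,2}_{\ell-1},\ \underbrace{1,\ldots,1}_{n-2\ell+1}.
\]
Let $\vY$ be the word that starts with $1$ and has these run lengths in the opposite order.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $\ell\ge1$ and $n\ge40\ell^2$. Then $d_L(\vX,\vY)\ge\ell$, and for every $0\le t\le n$,
\[
N(n,\ell,t)=\Delta_{n-t}(\vX,\vY)=
\begin{cases}
\ev{A_\ell B_\ell}_{n-t,t,t},&\text{if }t\le n/2,\\
2^{n-t},&\text{if }t\ge n/2.
\end{cases}
\]
\end{theorem}

\begin{remark}\hfill
\begin{itemize}
\item The answer is an explicit combination of the numbers \eqref{eq:D}. By \eqref{eq:A}, $\sum_{j\ge0}A_jy^j=(1+pqvy)/(1-(pu+p^2v)y-q^2y^2)$. Since $q^2=pq\cdot uv$, the multinomial theorem gives $A_\ell=\sum_{i=0}^\ell c_iu^{\ell-i}v^i$ with
\[
c_i=\sum_{r\ge0}\left[\binom{\ell-r}{r,\,i-r,\,\ell-i-r}+\frac qp\binom{\ell-1-r}{r,\,i-1-r,\,\ell-i-r}\right]p^{\ell+i-2r}q^r .
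\]
Expand $G_\ell\triangleq\sum_{i,i'}c_ic_{i'}(q/p)^{\ell+|i-i'|}$ as $\sum g_{\alpha\beta}p^\alpha q^\beta$. Then, for $t\le n/2$,
\[
N(n,\ell,t)=[z^t]\,\frac{(1+z)^{n-t}G_\ell}{1-z}=\sum g_{\alpha\beta}\,D(n-\alpha-2\beta,\,t-\beta).
\]
\item We have $G_1=2q$ and $G_2=q^2(3+2p-p^2+2p^3)$, in agreement with Theorem~\ref{thm:old}. Next,
\[
G_3=q^3(6-p+10p^2-4p^3+8p^4-p^5+2p^6).
\]
This gives $N(n,3,4)=20n-166$ and $N(n,3,5)=10n^2-196n+1014$. The lower bound of \cite{WFLF} corresponds to $G_3-(1-z)p^2q^5(1+p+q^2)$, so it is not tight for any $5\le t\le n/2$.
\item Some lower bound on $n$ is necessary: for $t=\ell$ the formula gives $\binom{2\ell}{\ell}$, which exceeds $2^{n-t}$ when $n=2\ell\ge4$. We expect a bound linear in $\ell$ to suffice, but we have not proved this, and we leave the range $n<40\ell^2$ open.
\end{itemize}
\end{remark}

The main theorem is the combination of the next two statements, proved in Sections~\ref{sec:upper} and~\ref{sec:lower}, with the trivial bound $N(n,\ell,t)\le2^{n-t}$.

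\begin{theorem}[Upper Bound]\label{thm:upper}
If $|\vx|=|\vy|=n\ge40\ell^2$, $d_L(\vx,\vy)\ge\ell$ and $t\le n/2$, then $\Delta_{n-t}(\vx,\vy)\le\ev{A_\ell B_\ell}_{n-t,t,t}$.
\end{theorem}

\begin{proposition}[Lower Bound]\label{prop:lower}
Let $n\ge6\ell+2$. Then $d_L(\vX,\vY)\ge\ell$. Moreover, $\Delta_{n-t}(\vX,\vY)$ equals $\ev{A_\ell B_\ell}_{n-t,t,t}$ if $n-t\ge4\ell$, and equals $2^{n-t}$ if $t\ge n/2$.
\end{proposition}

We record two consequences. The first is the conjecture of \cite{PGK}, with a threshold that does not depend on $t$.

\begin{corollary}
For $1\le\ell\le t<n$ and $n\ge40\ell^2+2$,
\[
N(n,\ell,t)=N(n-1,\ell,t)+N(n-2,\ell,t-1).
\]
\end{corollary}
\begin{proof}
For $t<n/2$ this is the identity $p+q=1$. For $t\ge n/2$, both terms on the right equal $2^{n-t-1}$.
\end{proof}

\begin{corollary}
For $n\ge40\ell^2$,
\[
N(n,\ell,\ell+1)=\binom{2\ell}{\ell}(n-3\ell)+2\binom{2\ell}{\ell-1}-2(\ell-1)\binom{2\ell-2}{\ell}.
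\]
\end{corollary}
\begin{proof}
By \eqref{eq:A} and induction, $A_\ell=E^\ell-(\ell-1)uv^3(u+v)^{\ell-2}$ up to terms of total degree at least $\ell+4$. Those terms do not contribute to $\ev{A_\ell B_\ell}_{n-\ell-1,\ell+1,\ell+1}$.
\end{proof}

\section{Upper Bound}\label{sec:upper}

We prove Theorem~\ref{thm:upper} by induction, after restating it for words of arbitrary lengths. Fix $\ell$, write $j_+=\max\{j,0\}$, and set
\[
M=4\ell+4,\qquad w_1=10\ell+10,\qquad w_2=18\ell+10 .
\]

A {\em repeat} of $\vx$ is a pair of equal adjacent bits $x_i=x_{i+1}$, and its {\em depth} is $|\vx|-i$. Let $\rep(\vx)$ be the number of repeats. For nonempty words, let $\eta(\vx,\vy)\in\{0,1,2\}$ count the ends (first bit, last bit) at which the two words agree, and put
\[
J(\vx,\vy)\triangleq\tfrac12\bigl(K(\vx,\vy)+\eta(\vx,\vy)+\rep(\vx)-\rep(\vy)\bigr)-1 .
\]
Informally, $J(\vx,\vy)$ counts the repeats of $\vx$ that contribute to the distance. By definition,
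\begin{equation}\label{eq:J}
J(\vx,\vy)+J(\vy,\vx)=K+\eta-2,\qquad J(\vx,\vy)-J(\vy,\vx)=\rep(\vx)-\rep(\vy).
\end{equation}

\begin{lemma}\label{lem:J}
The number $J(\vx,\vy)$ is a nonnegative integer. If $|\vx|=|\vy|$ and $d_L(\vx,\vy)\ge\ell$, then
\[
\min\{J(\vx,\vy),\rep(\vx)\}+\min\{J(\vy,\vx),\rep(\vy)\}\ge2\ell-2 .
\]
\end{lemma}
\begin{proof}
Pad both words with the first bit of $\vy$ on the left and the last bit of $\vy$ on the right. The padded words have $\rep(\vx)+\eta$ and $\rep(\vy)+2$ repeats. An insertion or deletion between the pads changes the number of repeats by exactly one. The first assertion follows.

By \eqref{eq:J}, the sum of the minima is either $K+\eta-2\ge2\ell-2$ or $d+d'$, where $d=\rep(\vx)$ and $d'=\rep(\vy)$. Assume $d\ge d'$, and let $n$ be the common length and $i=\lfloor(d+d')/2\rfloor+1$. The word $\vy$ contains an alternating word of length $n-d'$, hence every $\vw$ with $|\vw|+\rep(\vw)<n-d'$. If $d>d'$, shortening the runs of $\vx$ by $i\le d$ bits in total gives such a $\vw$. If $d=d'$, then $\vx$ contains an alternating word of length $n-i$, which is such a $\vw$. So $\ell\le i$, that is, $d+d'\ge2\ell-2$.
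\end{proof}

Next we introduce an order on generating functions. Call $Q$ {\em positive of level $h$} if $(1+uv)^hQ$ is a Laurent polynomial with nonnegative coefficients. Levels add under multiplication, and level $h$ implies level $h+1$. Write $P\preceq P'$ if $P'-P$ is a sum of terms of the forms
\[
Q,\qquad(1-u)Q,\qquad(1-v)Q,\qquad(1-u)(1-v)Q
\]
with $Q$ positive. This relation survives multiplication by a positive function. If every $Q$ has level $m$, it implies $\ev{P}_{m,a,b}\le\ev{P'}_{m,a,b}$ for all $a,b$. Put $\mu=1-u^2$, $\nu=1-v^2$, and
\[
T_j=pA_j+quA_{j-1},\qquad C_j=A_j-uA_{j-1},\qquad R_j=pT_j+qA_j .
\]

\begin{lemma}\label{lem:alg}
We have $C_j=\mu U_j$, where $U_j$ is positive and $U_j=0$ for $j\le0$. The functions $A_j,T_j,U_j$ have level $2j_+$. Furthermore,
\begin{gather}
E-u=pv\mu,\qquad E-v=pu\nu,\qquad1-E=p(1-u)(1-v),\qquad1-E^2=p^2\mu\nu,\label{eq:E}\\
A_{j+1}=puA_j+pvT_j=EA_j-pqvC_j,\qquad pvA_j=U_{j+1}+pqvU_j\qquad(j\ge0),\label{eq:step}\\
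uA_j\preceq A_{j+1}\preceq EA_j\preceq A_j\quad(j\in\mathbb Z),\qquad ET_j\preceq ER_j\preceq A_{j+1}\quad(j\ge0).\label{eq:ord}
\end{gather}
\end{lemma}
\begin{proof}
The identities \eqref{eq:E} are immediate. We have $C_0=0$ and $C_1=pv\mu$, and from there on $C_j$ obeys the recursion \eqref{eq:A}. So $U_j$ is positive, and the levels follow by induction. Substituting $T_j=A_j-qC_j$ gives \eqref{eq:step}. For \eqref{eq:ord}, use these facts together with $R_j-T_j=q^2C_j$ and $A_{j+1}-ER_j=p^2qu\nu C_j$.
\end{proof}

\begin{definition}
A {\em label} is a product $P=P_1P_2E^e$ with $e\ge0$, recorded together with its factorization. It is {\em plain} if $(P_1,P_2)=(A_j,B_k)$ with $j,k\in\mathbb Z$. It is {\em special} if $(P_1,P_2)$ is $(T_j,B_k)$ with $j\ge1$, or $(A_j,\bar T_k)$ with $k\ge1$. We always require $j,k<2\ell$ and $j_++k_++e\le2\ell$.

The factor $A_j$ {\em claims} $(j-1)_+$ repeats of $\vx$, and $T_j$ claims $j$ of them. Likewise, $P_2$ makes a claim on $\vy$. A word is {\em marked} if the claim on it is positive. The label is {\em admissible} for $(\vx,\vy)$ if:
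\begin{enumerate}[(L1)]
\item $j+k+e\le K(\vx,\vy)$;
\item the claims on $\vx$ and $\vy$ are at most $J(\vx,\vy)$ and $J(\vy,\vx)$, respectively;
\item if $P_1=T_j$ (or $P_2=\bar T_k$), then $\vx$ (respectively $\vy$) starts with a repeat, and $e\ge1$ unless the two words have the same first bit.
\end{enumerate}
\end{definition}

Let $\sS(\vx,\vy,m,P)$ denote the inequality
\[
\Delta_m(\vx,\vy)\le\ev{P}_{m,a,b},\qquad\text{where }a=|\vx|-m,\quad b=|\vy|-m .
\]
Here is the inductive form of the upper bound.

\begin{theorem}\label{thm:ind}
Let $m\ge M$ and $\rho\ge0$. Let $P$ be admissible for $(\vx,\vy)$, with total claim $\kappa$. Suppose that each marked word has length at least $\rho+w_1+3\kappa$, and has at least the claimed number of repeats with depth outside $(\rho,\rho+w_2]$. Then $\sS(\vx,\vy,m,P)$ holds.
\end{theorem}

The proof rests on two lemmas, which we prove in Subsections~\ref{sec:base} and~\ref{sec:step}.

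\begin{lemma}[Base Cases]\label{lem:base}
Let $m\ge M$, and let $P$ be admissible for $(\vx,\vy)$.
\begin{enumerate}[(i)]
\item If neither word is marked, then $\sS(\vx,\vy,m,P)$ holds.
\item If $|\vx|,|\vy|\ge2m+1$, then $\sS(\vx,\vy,m,P)$ holds.
\item If a marked word is longer than the other word by more than $2\ell$, then it suffices to prove $\sS(\vx,\vy,m,P')$ for an admissible $P'$ that makes no claim on the longer word and the same claim on the shorter one.
\end{enumerate}
\end{lemma}

\begin{lemma}[Induction Step]\label{lem:step}
Let $m\ge M+2$, and let $P$ be admissible for $(\vx,\vy)$ with at least one word marked. Then $\sS(\vx,\vy,m,P)$ follows from statements $\sS(\vx',\vy',m',P')$ in which $m'\in\{m-1,m-2\}$, the words $\vx',\vy'$ are nonempty suffixes of $\vx,\vy$, the label $P'$ is admissible, and the following hold.
\begin{enumerate}[(a)]
\item Neither claim increases. If a word is still marked and the claim on it has dropped by $i$, then it has lost at most $i$ repeats and at most $i+2$ bits.
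\item If $P$ is special, then the total claim drops by at least one.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ind}]
We first prove the conclusion under a different hypothesis:
\begin{quote}
$(\dagger)$\quad each word has at least the claimed number of repeats of depth greater than $w_1$.
\end{quote}
Use induction on $m$. By Lemma~\ref{lem:base}(iii) and (i), we may assume that some word is marked and that no marked word is longer than the other word by more than $2\ell$. A marked word has length at least $w_1+2$, so both lengths are at least $w_1+2-2\ell=2M+4$. If $m\le M+1$, we apply Lemma~\ref{lem:base}(ii). Otherwise we apply Lemma~\ref{lem:step}, and property (a) preserves $(\dagger)$.

Now assume the hypothesis of the theorem, and again use induction on $m$. We make the same reductions, and the case $m\le M+1$ is handled as before. Property (a) preserves the condition on repeats, so whenever we apply Lemma~\ref{lem:step} we need only check the lengths. Let $\kappa'$ denote the new total claim.
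\begin{itemize}
\item Suppose that $P$ is special. By (a) and (b), a word that stays marked loses at most $2+\kappa-\kappa'\le3(\kappa-\kappa')$ bits, as required.
\item Suppose that a marked word has a repeat of depth greater than $\rho+w_2$. Then both lengths are at least $\rho+w_2+2-2\ell$. A word that stays marked keeps at least $\rho+w_1+6\ell-(\kappa-\kappa')\ge\rho+w_1+3\kappa'$ bits, because $\kappa\le2\ell$.
\item Otherwise, $P$ is plain and each word has the claimed number of repeats of depth at most $\rho$. Reverse both words. This preserves $\Delta_m$ and the admissibility of $P$, and those repeats now have depth greater than $w_1$. So $(\dagger)$ holds.\qedhere
\end{itemize}
\end{proof}

It remains to decide how the repeats are best shared between the two words. The next lemma is proved in Subsection~\ref{sec:balance}.

\begin{lemma}[Balancing]\label{lem:balance}
If $j,k\ge0$, $j+k=2\ell$ and $m\ge6\ell$, then $\ev{A_jB_k}_{m,t,t}\le\ev{A_\ell B_\ell}_{m,t,t}$ for all $t$.
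\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:J}, there are $j,k\ge1$ with $j+k=2\ell$ such that $A_jB_k$ is admissible, $\rep(\vx)\ge j-1$ and $\rep(\vy)\ge k-1$. Select $j-1$ repeats of $\vx$ and $k-1$ repeats of $\vy$. One of the $2\ell-1$ intervals $(iw_2,(i+1)w_2]$, $0\le i\le2\ell-2$, contains the depth of no selected repeat. Call it $(\rho,\rho+w_2]$. Since $n\ge40\ell^2\ge(2\ell-1)w_2$, we have $n\ge\rho+w_2\ge\rho+w_1+3\kappa$. Now apply Theorem~\ref{thm:ind} and Lemma~\ref{lem:balance} with $m=n-t\ge20\ell^2$.
\end{proof}

\subsection{Recursion Rules}

For a bit $c$, let $\vx/c$ be the part of $\vx$ after its first $c$. The following rule is standard:
\begin{equation}\label{eq:first}
\Delta_m(\vx,\vy)=\Delta_{m-1}(\vx/0,\vy/0)+\Delta_{m-1}(\vx/1,\vy/1)\qquad(m\ge1).
\end{equation}
A term is omitted if its bit is missing from one of the words. We call $(\vx/c,\vy/c)$ the {\em $c$-child}. If $\alpha$ bits of $\vx$ and $\beta$ bits of $\vy$ precede the first $c$, its {\em weight} is $pu^\alpha v^\beta$. The reason is that
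\[
\ev{P'}_{m-1,a-\alpha,b-\beta}=\ev{pu^\alpha v^\beta P'}_{m,a,b}.
\]
So bounds for the children, multiplied by their weights and added, give a bound for the pair.

\begin{lemma}\label{lem:child}
On passing to a child, $K$ decreases by at most $|\alpha-\beta|$. If both words of the child are nonempty, then $J(\vx,\vy)$ decreases by at most the number of repeats that $\vx$ loses, and likewise for $\vy$.
\end{lemma}
\begin{proof}
Use primes for the child. The removed prefixes have a common subsequence of length $\min\{\alpha,\beta\}+1$, which gives the first assertion.

Let $\eta_1$ be $1$ if the first bits agree and $0$ otherwise, and let $\lambda=(\alpha-1)_++(\beta-1)_+$. The first bits differ exactly when one of $\alpha,\beta$ is zero and the other is not, so $|\alpha-\beta|\le\lambda+1-\eta_1$. The two words lose $\lambda$ repeats inside the skipped runs. If $\eta_1'=0$, one word of the child starts with $c$, and a further repeat is lost. Hence the total loss is at least
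\[
\lambda+1-\eta_1'\ge(K-K')+(\eta-\eta').
\]
So $\rep(\vx)+\rep(\vy)+2-\eta-K$ does not increase. This quantity equals both $2(\rep(\vx)-J(\vx,\vy))$ and $2(\rep(\vy)-J(\vy,\vx))$.
\end{proof}

Our second rule handles complementary prefixes.

\begin{lemma}\label{lem:comp}
For $m\ge2$,
\[
\Delta_m(01\vx,10\vy)=\Delta_{m-1}(1\vx,0\vy)+\Delta_{m-1}(\vx,\vy),
\]
and the two pairs on the right have weights $p$ and $q$. Moreover, $K(1\vx,0\vy)\ge K(01\vx,10\vy)$.
\end{lemma}
\begin{proof}
By \eqref{eq:first}, the left side is $\Delta_{m-1}(1\vx,\vy)+\Delta_{m-1}(\vx,0\vy)$. Among words that start with $1$, the pair $(1\vx,\vy)$ has the same common subsequences as $(1\vx,0\vy)$, and $(\vx,0\vy)$ has the same as $(\vx,\vy)$. Among words that start with $0$, the correspondence is the opposite one. This proves the identity.

A common subsequence of $(1\vx,0\vy)$ that starts with $1$ lies in $\vy$, so prepending $0$ gives a common subsequence of $(01\vx,10\vy)$. The other case is symmetric, and the inequality follows.
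\end{proof}

\subsection{Proof of Base Cases}\label{sec:base}

We begin with a bound that needs no assumption on the lengths of the words.

\begin{lemma}\label{lem:pure}
If $0\le e\le\min\{K(\vx,\vy),m\}$, then $\sS(\vx,\vy,m,E^e)$ holds.
\end{lemma}
\begin{proof}
For $e=0$ this is \eqref{eq:D}. Let $e\ge1$ and use induction on $m$. We may assume $\Delta_m(\vx,\vy)>0$, so that $a+b\ge K\ge e$. Let the first runs of $\vx$ and $\vy$ have lengths $r$ and $s$. We use $u,v\preceq E\preceq1$; all positive factors below have level $m$.

If the first bits differ, Lemma~\ref{lem:child} and induction give the bound
\[
pv^sE^{(e-s)_+}+pu^rE^{(e-r)_+}\preceq(pv+pu)E^{e-1}=E^e .
\]
If they agree, put $e'=\min\{e,m-1\}$. We get the bound
\[
pE^{e'}+pu^rv^sE^{(e'-|r-s|)_+}\preceq(p+q)E^{e'}=E^{e'}.
\]
This finishes the proof unless $m=e$. In that case \eqref{eq:E} gives $\ev{E^{e-1}-E^e}_{e,a,b}=[u^av^b](u+v)^{e-1}$, which is zero because $a+b\ge e$.
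\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:base}]
(i) Here $P$ is plain and $j,k\le1$. Since $u,v\preceq E$, we have $E^{(j+k+e)_+}\preceq P$. Apply Lemma~\ref{lem:pure}.

(ii) By \eqref{eq:A}, $(1+uv)^mP$ has degree at most $m+1$ in each variable. Its coefficients sum to $2^m$, because $P(1,1)=1$. As $a,b\ge m+1$, we get $\ev P_{m,a,b}=2^m$.

(iii) Say that $\vy$ is the marked, longer word. Then $K>2\ell$. So if $j<0$, we may replace $A_j$ by $A_0\preceq A_j$ and keep the label admissible. Now every monomial $u^\alpha v^\beta$ of $(1+uv)^mP$ has $|\alpha-\beta|\le2\ell<b-a$. Thus $\alpha\le a$ implies $\beta\le b$, and $\ev P_{m,a,b}$ depends only on $P(u,1)$. At $v=1$ we have $\nu=0$ and $E=1$, so $P_2=1$ by \eqref{eq:step}. Hence we may replace $P_2$ by $B_0$.
\end{proof}

\subsection{Proof of Induction Step}\label{sec:step}

We may assume $\Delta_m(\vx,\vy)>0$, so both words have length at least $m$. We are free to exchange the words or to complement both. Let $\vx$ start with the run $0^r$. There are two situations.
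\begin{itemize}
\item {\em Match:} $\vy$ starts with the run $0^s$. The $0$-child has weight $p$, and the $1$-child has weight $pu^rv^s$.
\item {\em Mismatch:} $\vy$ starts with the run $1^s$. The $0$-child has weight $pv^s$, and the $1$-child has weight $pu^r$.
\end{itemize}
In each case below we list labels for the $0$-child and the $1$-child, in this order, omitting a common power of $E$. We then show that their weighted sum is $\preceq P$. Long runs are always absorbed by $uA_{i-1}\preceq A_i$ and $vB_{i-1}\preceq B_i$. A child that is missing or has an empty word contributes nothing, and needs no label.

Conditions (L1), (L3), (a) and (b) are read off from the listed labels, using Lemma~\ref{lem:child} for the change in $K$. Condition (L2) then follows from (a) and Lemmas~\ref{lem:J} and~\ref{lem:child}. No listed label increases $j$, $k$ or $j_++k_++e$. We write $\vy=010\cdots$ to say that $\vy$ starts with $010$.

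\vspace{1mm}
\noindent{\bf (I) Special labels.} Let $P_1=T_j$, so that $j\ge1$ and $r\ge2$. We use
\[
A_j-u^3A_{j-1}=\mu(U_j+uA_{j-1}),
\]
which is $\mu$ times a positive function.

For a match, the target is $T_jB_k$.
\begin{enumerate}[(1)]
\item {\em $k\le1$ or $\vy=010\cdots$.} Take $A_jB_k$ and $A_{j+1-r}B_{k+1-s}$. The sum is $\preceq(pA_j+quA_{j-1})B_k=T_jB_k$.
\item {\em $k\ge2$ and $\vy=011\cdots$.} Take $EA_j\bar T_{k-1}$ and $EA_{j+1-r}B_{k-1}$. The sum is $\preceq E(pA_j\bar T_{k-1}+quA_{j-1}B_{k-1})$. The target exceeds this by
\[
p^2qv\,\bar C_{k-1}(A_j-u^3A_{j-1}).
\]
\item {\em $k\ge2$ and $s\ge2$.} Take $EA_jB_{k-1}$ and $EA_{j+1-r}B_{k-s}$. The sum is $\preceq E(pA_jB_{k-1}+quvA_{j-1}B_{k-2})$. The target exceeds this by
\[
pq^2u\,\bar C_{k-1}\bigl((v+E)A_{j-1}+p^2vC_{j-1}\bigr).
\]
\end{enumerate}
For a mismatch we have $e\ge1$. We omit only $E^{e-1}$, so the target is $ET_jB_k$.
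\begin{enumerate}[(1)]\setcounter{enumi}{3}
\item {\em $k\le1$ or $\vy=101\cdots$.} Take $A_jB_{k+1-s}$ and $A_{j+1-r}B_k$. The sum is $\preceq(pvA_j+pu^2A_{j-1})B_k$. The target exceeds this by $p^2u\nu C_jB_k$.
\item {\em $k\ge2$ and $\vy=100\cdots$.} Take $EA_jB_{k-1}$ and $EA_{j+1-r}\bar T_{k-1}$. The sum is $\preceq E(pvA_jB_{k-1}+pu^2A_{j-1}\bar T_{k-1})$. The target exceeds this by $pEC_j\bar C_k$.
\item {\em $k\ge2$ and $s\ge2$.} Take $EA_jB_{k-s}$ and $EA_{j+1-r}B_{k-1}$. The sum is $\preceq E(pv^2A_jB_{k-2}+pu^2A_{j-1}B_{k-1})$. The bound in case (5) exceeds this by
\[
pvE\,\bar C_{k-1}\bigl(qA_j+p(A_j-u^3A_{j-1})\bigr).
\]
\end{enumerate}

\vspace{1mm}
\noindent{\bf (II) Plain labels, match.} From now on the target is $A_jB_k$. If $j\ge2$ and $r\ge2$, we replace $A_j$ by $ET_{j-1}\preceq A_j$. This leaves the claims unchanged and puts us in (I). So, here and in (III), we may assume that no marked word starts with a repeat. In a match, call a word {\em critical} if it is marked and starts with $011$.
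\begin{enumerate}[(1)]\setcounter{enumi}{6}
\item {\em Neither word is critical.} Take $A_jB_k$ and $A_{j+1-r}B_{k+1-s}$. The sum is $\preceq(p+q)A_jB_k$.
\item {\em Only $\vx$ is critical.} Take $ET_{j-1}B_k$ and $EA_{j-1}B_{k+1-s}$. The sum is $\preceq ER_{j-1}B_k\preceq A_jB_k$.
\item {\em Both words are critical.} Give the $1$-child the label $E^2A_{j-1}B_{k-1}$. The words of the $0$-child start with runs $1^{r'}$ and $1^{s'}$, where $r',s'\ge2$, and we apply \eqref{eq:first} once more. The two resulting pairs have total weights $p^2$ and $p^2u^{r'}v^{s'}$. Give them the labels $E^2A_{j-1}B_{k-1}$ and $E^4A_{j-r'}B_{k-s'}$. Since $p^2+q=1-pq$, the sum is $\preceq E^2Z$, where
\[
Z=(1-pq)A_{j-1}B_{k-1}+q^2E^2A_{j-2}B_{k-2}.
\]
From $R_i=A_i-pqC_i$, $uA_{i-1}=A_i-C_i$ and $E^2=1-p^2\mu\nu$ we obtain
\[
R_{j-1}\bar R_{k-1}-Z=pq\mu\nu\bigl[(pvA_{j-2})(puB_{k-2})-U_{j-1}\bar U_{k-1}+pqU_{j-1}\bar U_{k-1}\bigr].
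\]
The bracket is positive by the last identity in \eqref{eq:step}. So $E^2Z\preceq E^2R_{j-1}\bar R_{k-1}\preceq A_jB_k$.
\end{enumerate}

\vspace{1mm}
\noindent{\bf (III) Plain labels, mismatch.} We may assume $j\ge2$, so $\vx=01\cdots$. While $k\le0$, we strengthen the label as follows. If $e\ge1$, replace $B_kE^e$ by $B_{k+1}E^{e-1}$. If $e=0$ and $j+k<K$, replace $B_k$ by $B_{k+1}$. In the end either $k\ge1$, or $e=0$ and $K=j+k$.
\begin{enumerate}[(1)]\setcounter{enumi}{9}
\item {\em $\vx=010\cdots$ and $\vy=101\cdots$.} Use Lemma~\ref{lem:comp}. Both of its pairs have the same numbers of repeats and the same $\eta$ as $(\vx,\vy)$. Applying its inequality twice shows that their distances are at least $K$. So both may keep the label $P$, and the sum is $(p+q)P=P$.
\item {\em $\vx=011\cdots$ and $\vy=101\cdots$.} Take $T_{j-1}B_k$ and $A_{j-1}B_k$; note that the $0$-child is a match. By \eqref{eq:step}, the sum is $A_jB_k$.
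\item {\em $k\ge2$ and $\vy=100\cdots$.} If $\vx=010\cdots$, this is case (11) with the words exchanged. If $\vx=011\cdots$, take $ET_{j-1}B_{k-1}$ and $EA_{j-1}\bar T_{k-1}$. The target exceeds the sum by $pq^3C_{j-1}\bar C_{k-1}$.
\item {\em $k=1$.} If $\vx=010\cdots$, take $A_jB_{1-s}$ and $A_jB_0$. If $\vx=011\cdots$, take $ET_{j-1}B_{1-s}$ and $A_{j-1}B_1$. Either way, the sum is $EA_j=A_jB_1$.
\item {\em $k\le0$, $e=0$, $K=j+k$, and $\vy$ does not start with $101$.} As $\eta\le1$, condition (L2) and \eqref{eq:J} give
\[
j-1\le J(\vx,\vy)+J(\vy,\vx)\le j+k-1 .
\]
Hence $k=0$, $J(\vy,\vx)=0$ and $\rep(\vx)-\rep(\vy)=j-1$. Consider any pair of suffixes $(\vx',\vy')$ in which $\vx$ has lost no repeat and $\vy$ has lost at least one. By \eqref{eq:J} and Lemma~\ref{lem:J}, it satisfies $K(\vx',\vy')\ge J(\vx',\vy')\ge j$. This supplies (L1) and (L2) for such pairs in the three remaining possibilities.
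\begin{itemize}
\item If $\vx=011\cdots$, take $ET_{j-1}$ and $A_{j-1}$. The sum is $\preceq pvT_{j-1}+puA_{j-1}=A_j$.
\item If $\vx=010\cdots$ and $s\ge2$, take $A_j$ for both children. The sum is $\preceq EA_j\preceq A_j$.
\item If $\vx=010\cdots$ and $\vy=100\cdots$, use Lemma~\ref{lem:comp} with the label $A_j$ on both pairs. The first pair is admissible as in case (10), and the second by the observation above.
\end{itemize}
\end{enumerate}

These cases are exhaustive. Finally, we check the levels. By Lemma~\ref{lem:alg}, each positive factor in the comparisons above has level at most $2j_++2k_++e+2\le4\ell+2<m$. So each comparison yields the corresponding numerical inequality, and Lemma~\ref{lem:step} is proved.\hfill$\square$

\subsection{Proof of the Balancing Lemma}\label{sec:balance}

Put
\[
H_{j,k}=A_{j+1}B_k-A_jB_{k+1}.
\]
By symmetry, it suffices to show that $\ev{H_{j,k}}_{m,t,t}\ge0$ whenever $0\le j<k$ and $j+k=2\ell-1$.

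For $h\ge0$, define
\[
\phi_P(h)=\sum_bz^b\,[u^{b+h}v^b]\frac{P}{(1-u)(1-v)},\qquad\phi_P(-h)=\phi_{\bar P}(h).
\]
Then $\ev P_{m,t,t}=[z^t](1+z)^m\phi_P(0)$. The map $P\mapsto\phi_P$ is linear over functions of $z$, and
\begin{equation}\label{eq:shift}
\phi_{uP}(h)=\phi_P(h-1)\quad(h\ge1),\qquad\phi_{vP}(h)=z\,\phi_P(h+1)\quad(h\ge0).
\end{equation}
In this subsection, {\em nonnegative} means expressible as a polynomial in $p,q$ with nonnegative coefficients. For instance, $1-p^h=q(1+p+\cdots+p^{h-1})$ is nonnegative. We show that $\phi_{H_{j,k}}(0)$ has such an expression of degree at most $6\ell$. Since $m\ge6\ell$, this proves the lemma.

\vspace{1mm}
\noindent{\em Step 1: a recursion for $H_{j,j}$.} Write
\[
\tau=pu+p^2v,\qquad\delta=\tau-\bar\tau=pq(u-v),\qquad\varepsilon=E^2,
\]
\[
\pi=\tau\bar\tau=p\varepsilon+pq^3,\qquad\theta=q^2(\tau^2+\bar\tau^2)=q^2\bigl((1+p^2)\varepsilon-2pq^3\bigr).
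\]
By \eqref{eq:A}, $H_{j,j}=\delta A_jB_j-q^2H_{j-1,j-1}$ for $j\ge0$. So $W_j\triangleq H_{j,j}/\delta$ has the initial values
\[
W_{-1}=q^{-2},\qquad W_0=0,\qquad W_1=\varepsilon,\qquad W_2=\pi\varepsilon+pq^2\varepsilon+q^4 .
\]
The product of a solution of \eqref{eq:A} and a solution of its conjugate recursion satisfies a recursion of order four. For $W_j$, it reads
\[
W_j=\pi W_{j-1}+(2q^4+\theta)W_{j-2}+q^4\pi W_{j-3}-q^8W_{j-4}\qquad(j\ge3).
\]
Put $V_j=W_j-q^2W_{j-1}$. Then $V_0=-1$, $V_1=\varepsilon$, and
\begin{align}
V_2&=p(\varepsilon+q)(\varepsilon-q)+q^2\bigl(p+q^2(1-\varepsilon)\bigr),\label{eq:V2}\\
V_3-q^4V_1&=\pi V_2+\bigl(q^5+\theta+q^3(1+p^2)\bigr)(\varepsilon-q)+2p^2q^4(1+q),\label{eq:V3}\\
V_j-q^4V_{j-2}&=q^4(V_{j-2}-q^4V_{j-4})+\pi(V_{j-1}+q^4V_{j-3})+\theta V_{j-2}\qquad(j\ge4).\label{eq:Vj}
\end{align}

\vspace{1mm}
\noindent{\em Step 2: positivity of $V_j$.} For a polynomial $V$ in $p$ and $\varepsilon$ and for odd $h\ge1$, put $\sigma_V(h)=\phi_{(u-v)V}(h)$. Put $\partial_V(1)=\sigma_V(1)$ and $\partial_V(h)=\sigma_V(h)-p\sigma_V(h-2)$ for $h\ge3$. Call $V$ {\em good} if every $\partial_V(h)$ is nonnegative. In that case every $\sigma_V(h)$ is nonnegative as well.

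If $\bar P=-P$, then $\phi_P(0)=0$, and \eqref{eq:shift} gives $\phi_{EP}(h)=p\phi_P(h-1)+q\phi_P(h+1)$ for $h\ge1$. Applying this twice, we find
\begin{align*}
\partial_{\varepsilon V}(1)&=pq(1+q)\partial_V(1)+q^2\partial_V(3),\\
\partial_{\varepsilon V}(3)&=p^2(1+q)\partial_V(1)+2pq\,\partial_V(3)+q^2\partial_V(5),\\
\partial_{\varepsilon V}(h)&=p^2\partial_V(h-2)+2pq\,\partial_V(h)+q^2\partial_V(h+2)\qquad(h\ge5).
\end{align*}
Since $2pq-pq(1+q)=p^2q$, goodness is preserved under multiplication by $\varepsilon-pq(1+q)$. It is therefore preserved by $\varepsilon$, by $\pi$, and by
\[
\theta=q^2\bigl[(\varepsilon-pq(1+q))+p^2\varepsilon+p^2q(1+2q)\bigr].
\]
We have $\sigma_1=(1,1,1,\ldots)$ and $\sigma_\varepsilon=(q,1,1,\ldots)$. Hence $1$, $\varepsilon-q$ and $p+q^2(1-\varepsilon)$ are good: their sequences $\partial$ are
\[
(1,q,q,\ldots),\qquad(0,p,pq,pq,\ldots),\qquad\bigl(p+pq^2,\ pq(p+q^2),\ pq,\ pq,\ldots\bigr).
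\]
By \eqref{eq:V2}--\eqref{eq:Vj} and induction, $V_j$ is good for $j\ge1$ and $V_j-q^4V_{j-2}$ is good for $j\ge2$. So $W_j$ is good for all $j\ge0$. The same induction shows that the entries of $\partial_{V_j}$ and $\partial_{W_j}$ have degree at most $4j$.

\vspace{1mm}
\noindent{\em Step 3: reflection.} For $h\ge0$, put $\psi_P(h)=\phi_P(h)+p^h\phi_P(-h)$. By \eqref{eq:shift},
\begin{equation}\label{eq:psi}
\psi_{\bar\tau P}(0)=2q\,\psi_P(1),\qquad\psi_{\bar\tau P}(h)=q\,\psi_P(h+1)+p^2\psi_P(h-1)\quad(h\ge1).
\end{equation}
Let $\mathcal C_0$ (respectively $\mathcal C_1$) be the set of $P$ such that $\psi_P(h)$ is nonnegative for all even (respectively odd) $h\ge0$. By \eqref{eq:psi}, multiplication by $\bar\tau$ maps each of these sets into the other. If $\bar P=-P$, then $\psi_P(h)=(1-p^h)\phi_P(h)$. So for good $V$ we have $\delta V\in\mathcal C_1$, and both $E\delta V$ and $\bar\tau\delta V$ lie in $\mathcal C_0$. In particular, $H_{j,j}\in\mathcal C_1$.

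We claim that $I_j\triangleq H_{j,j+1}$ lies in $\mathcal C_0$. First, $I_0=p^2qu^2\nu$. For even $h$, the value $\phi_{I_0}(h)$ is $pq$ if $h\ge2$ and zero otherwise, so $I_0\in\mathcal C_0$. For $j\ge1$, \eqref{eq:A} gives
\begin{equation}\label{eq:I}
I_j=\bar\tau\delta W_j-q^2\bar I_{j-1}.
\end{equation}
Taking $j=1$, we get $\psi_{I_1}(0)=2q\psi_{\delta\varepsilon}(1)$. For even $h\ge2$ we get
\[
\psi_{I_1}(h)=pq^2(1-p^{h+1})+p^2\psi_{\delta\varepsilon}(h-1)-pq^3p^h=pq^2(1-p^h)+p^2\psi_{\delta\varepsilon}(h-1).
\]
So $I_1\in\mathcal C_0$. For $j\ge2$, we apply \eqref{eq:I} twice and use $\tau=(1+p)E-\bar\tau$ to obtain
\[
I_j=q^4I_{j-2}+\bar\tau\delta V_j+q^2(1+p)E\delta W_{j-1}.
\]
The claim follows by induction.

Finally, $H_{j,k+1}=\bar\tau H_{j,k}+q^2H_{j,k-1}$. By induction on $k\ge j$, the function $H_{j,k}$ lies in $\mathcal C_1$ when $k-j$ is even, and in $\mathcal C_0$ when $k-j$ is odd. Following the degrees through these formulas shows that $\psi_{H_{j,k}}(h)$ has degree at most $4j+3(k-j)+2h+2$. When $j+k=2\ell-1$, it follows that $2\phi_{H_{j,k}}(0)=\psi_{H_{j,k}}(0)$ is nonnegative of degree at most $6\ell$.\hfill$\square$

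\section{Lower Bound}\label{sec:lower}

To prove Proposition~\ref{prop:lower}, we count common subsequences exactly for a family of pairs that contains $(\vX,\vY)$. For $j,k\ge0$, say that $(\vx,\vy)$ has {\em type $(j,k)$} if the following hold.
\begin{itemize}
\item The run lengths of $\vx$ are a one, then $(j-1)_+$ twos, then ones.
\item The run lengths of $\vy$, read from the right, are a one, then $(k-1)_+$ twos, then ones.
\item The first bits differ if and only if $j\ge1$, and the last bits differ if and only if $k\ge1$.
\end{itemize}

\begin{lemma}\label{lem:exact}
Let $(\vx,\vy)$ have type $(j,k)$, with $|\vx|,|\vy|\ge3(j+k)+2$ and $m\ge2(j+k)$. Then
\[
\Delta_m(\vx,\vy)=\ev{A_jB_k}_{m,|\vx|-m,|\vy|-m}.
\]
\end{lemma}
\begin{proof}
Use induction on $j+k$. If $j=k=0$, one word is a prefix of the other and both are alternating, so the formula is \eqref{eq:D}. Reversing and exchanging the words turns type $(j,k)$ into type $(k,j)$. So we may assume that $j\ge1$ and that $\vx$ starts with $0$. The length condition ensures that $\vy$ starts with $10101$.

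If $j=1$, the two children have type $(0,k)$ and weights $pv$ and $pu$. They contribute $EB_k=A_1B_k$ in total.

If $j\ge2$, write $\vx=0110\vx'$ and $\vy=1010\vy'$. The $1$-child is $(10\vx',010\vy')$; it has type $(j-1,k)$ and weight $pu$. Applying \eqref{eq:first} again to the $0$-child gives two pairs. One is $(10\vx',0\vy')$, of type $(j-1,k)$ and total weight $p^2v$. The other is $(\vx',\vy')$, of type $(j-2,k)$ and total weight $p^2u^2v^2=q^2$. All three pairs satisfy the hypotheses of the lemma. By \eqref{eq:A}, their contributions add up to $A_jB_k$.
\end{proof}

\begin{example}
For $\ell=3$ and $n=20$, the pair $(\vX,\vY)$ has type $(3,3)$:
\begin{align*}
\vX&=0\,\underline{11}\,\underline{00}\,101010101010101,\\
\vY&=101010101010101\,\underline{00}\,\underline{11}\,0 .
\end{align*}
The repeats are underlined. Up to the order of the words, the pair used in \cite{WFLF} has type $(4,2)$. The two types give the same count for $t\le4$, and differ from $t=5$ onward.
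\end{example}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
The words $\vX$ and $\vY$ have different first bits and the same number of runs, so their last bits differ too. Hence the pair has type $(\ell,\ell)$, and Lemma~\ref{lem:exact} gives the formula for $n-t\ge4\ell$. Every monomial of $A_\ell B_\ell$ has total degree at least $2\ell$. So the formula vanishes at $t=\ell-1$, which means that $d_L(\vX,\vY)\ge\ell$.

Finally, $\vX$ begins with $\lfloor n/2\rfloor$ blocks, each equal to $01$ or $10$, and $\vY$ ends with as many such blocks. Both words therefore contain every word of length at most $n/2$.
\end{proof}

\end{document}
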